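\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lc}{\left\lceil}
\newcommand{\rc}{\right\rceil}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\df}{\mathrm{def}}

\begin{document}

\title[On the generalized Erd\H os--Kneser conjecture]{On the generalized Erd\H os--Kneser conjecture:\\ sparse sets, optimal bounds, and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Erd\H os--Kneser conjecture, now a theorem of Azarpendar and Jafari, bounds the number of colors
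needed for the $k$-subsets of $\{1,\dots,n\}$ if any $r$ sets of one color must cover some point more than $s$ times.
We show that the bound still holds when only sets with elements spaced at rate $r/s$ are colored.
For $s=1$ this is Ziegler's conjecture on stable Kneser hypergraphs with the cycle replaced by a path.
It follows that Ziegler's conjecture is correct up to one color, and we show that it is false for $r=3$.
We also disprove the formula conjectured by Lange and Ziegler for the optimal number of colors. We prove a
replacement for all parameters in the fractional version of the problem, and in several ranges for the original one.
\end{abstract}

\maketitle

\section{Introduction}

Color the family $\binom{[n]}{k}$ of $k$-subsets of $[n]=\{1,\dots,n\}$ so that no color class contains $r$ pairwise
disjoint sets. For $n\ge rk$ the least possible number of colors is $\lceil\frac{n-r(k-1)}{r-1}\rceil$. This was
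conjectured by Kneser for $r=2$ and by Erd\H os in general, and proved by Lov\'asz~\cite{Lo} and by Alon, Frankl, and
Lov\'asz~\cite{AFL}, respectively.

Sarkaria~\cite{Sa} allowed the sets to overlap. For $1\le s<r$ call a coloring of a family of sets
\emph{$(r,s)$-proper} if any $r$ sets of one color, repetitions allowed, cover some point more than $s$ times.
With $n$ and $k$ understood, put
\[
L(a,b)=\frac{bn-a(k-1)}{a-1}.
\]
The generalized Erd\H os--Kneser conjecture says that an $(r,s)$-proper coloring of $\binom{[n]}{k}$ has at least
$\lceil L(r,s)\rceil$ colors. Sarkaria's argument has a gap for composite $r$; see~\cite{LZ}. Aslam, Chen, Coldren,
Frick, and Setiabrata~\cite{ACCFS}, whose $s$ is our $s+1$, proved the conjecture for
$s<2^{\alpha_0}\prod_i(p_i-1)^{\alpha_i}$, where $r=2^{\alpha_0}\prod_i p_i^{\alpha_i}$ is the prime factorization.
Azarpendar and Jafari~\cite{AJ} then proved it for all $s<r$.

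Two conjectures discussed in~\cite{ACCFS} go further. Ziegler~\cite{Zi} conjectured that for $s=1$ the bound survives if
only sets that are $r$-stable on the $n$-cycle are colored. Lange and Ziegler~\cite{LZ} conjectured that for every $s$
a greedy coloring is optimal. We show that both are false, and we prove statements that take their place.

For real $\rho>1$ call a set $\{x_1<\dots<x_k\}$ \emph{$\rho$-sparse} if $x_j-x_i\ge\lfloor (j-i)\rho\rfloor$ for all
$i<j$. For an integer $\rho=r$ this says that distinct elements differ by at least $r$; such sets are also called almost
$r$-stable. Given integers $a>b\ge1$, write $r=qa+t$ with $0\le t<a$, and call $(a,b)$ \emph{admissible} for $(r,s)$ if
$qb+\min\{t,b\}\le s$. The pair $(r,s)$ itself is admissible.

\begin{theorem}\label{thm:main}
Let $1\le s<r$, $k\ge1$, and $sn\ge rk$. Every $(r,s)$-proper coloring of the $\frac rs$-sparse $k$-subsets of $[n]$ has
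at least $\lceil L(r,s)\rceil$ colors. More generally, it has at least $\lceil L(a,b)\rceil$ colors for every admissible
pair $(a,b)$.
\end{theorem}

For $s=1$ this determines the chromatic number of the almost $r$-stable Kneser hypergraph. To our knowledge that was
known for all $n$ and $k$ only when $r$ is a power of two~\cite{Sch,ADL}. For results under other stability conditions or
in restricted ranges see~\cite{Me,Ch,Fr,Ja,Da2,LTWY}.

To say how good these bounds are, define
\[
\Phi_\rho(n,k)=\max\big\{\lceil L(a,b)\rceil \;:\; a,b\in\Z_{\ge1},\ a/b\ge\rho\big\}.
\]
The maximum exists because $L(a,b)\le n$. A family with fractional matching number below $r/s$ can serve as a color class
of an $(r,s)$-proper coloring. For color classes of this kind we obtain the complete answer.

\begin{theorem}\label{thm:frac}
Let $\rho>1$ be real, $k\ge1$, and $n\ge\rho k$. The least number of families with fractional matching number less than
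$\rho$ that cover $\binom{[n]}{k}$ is $\Phi_\rho(n,k)$. The same number is needed to cover the $\rho$-sparse $k$-sets.
\end{theorem}

\begin{theorem}\label{thm:int}
Let $1\le s<r$, $k\ge1$, and $sn\ge rk$. Write $r/s=r_0/s_0$ in lowest terms and put $m_0=\lceil L(r_0,s_0)\rceil$.
Let $\chi$ be the least number of colors in an $(r,s)$-proper coloring of $\binom{[n]}{k}$, or of its
$\frac rs$-sparse members. Then $\chi\le\Phi_{r/s}(n,k)\le\lceil\frac54\chi\rceil$. Moreover $\chi=\Phi_{r/s}(n,k)$ in each
of the following cases:
\begin{enumerate}
\item[(i)] $r_0\equiv\pm1\pmod{s_0}$, which always holds if $s\le4$ or $s=6$;
\item[(ii)] $\gcd(r,s)\ge r_0^2/4$;
\item[(iii)] $k>(m_0-1)(s_0-1)$, and in this case $\chi=m_0$.
\end{enumerate}
\end{theorem}

By (iii), Sarkaria's bound is exact for coprime $r$ and $s$ once $k$ is large compared to the number of colors.
The conjecture of Lange and Ziegler turns out to hold for $(r,s)$ precisely when $s_0$ divides $r_0-1$; see
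Corollary~\ref{cor:LZ}. We do not prove $\chi=\Phi_{r/s}(n,k)$ for all parameters; see Remark~\ref{rem:open}.

Finally, the path in Theorem~\ref{thm:main} cannot be closed up to a cycle. A subset of $\Z_n$ is \emph{$r$-stable} if
distinct elements have cyclic distance at least $r$.

\begin{theorem}\label{thm:cycle}
Let $r\ge2$, $k\ge1$, and $n\ge rk$. The least number of colors in an $(r,1)$-proper coloring of the $r$-stable
$k$-subsets of $\Z_n$ is $\lceil L(r,1)\rceil$ or $\lceil L(r,1)\rceil-1$. For $r=3$, $k\ge22$, and $n=3k+6$ it is $4$,
whereas $\lceil L(3,1)\rceil=5$.
\end{theorem}

Section~\ref{sec:prelim} fixes notation and states the topological tools. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}; the new ingredient is the connectivity bound of Lemma~\ref{lem:conn}. Section~\ref{sec:LZ}
constructs the colorings for Theorems~\ref{thm:frac} and~\ref{thm:int}, and Section~\ref{sec:Z} proves
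Theorem~\ref{thm:cycle}.

\section{Hypergraph colorings and topological tools}
\label{sec:prelim}

As in~\cite{LZ}, the hypergraph $\KG^r_s(n,k)$ has vertex set $\binom{[n]}{k}$, and its hyperedges are the multisets of
$r$ sets that cover every point at most $s$ times. The $(r,s)$-proper colorings are its colorings without monochromatic
hyperedges, and $\chi(\KG^r_s(n,k))$ is the least number of colors in such a coloring. We write
$\KG^r(n,k)_{r\text{-stab}}$ for the subhypergraph of $\KG^r_1(n,k)$ induced by the $r$-stable sets.

The \emph{fractional matching number} $\nu^*(\F)$ of a family $\F$ is the maximum of $\sum_{A\in\F}w_A$ over weights
$w_A\ge0$ with $\sum_{A\ni x}w_A\le1$ for every point $x$. If $\F$ contains a hyperedge of $\KG^r_s(n,k)$, then giving
weight $1/s$ to each of its $r$ entries shows that $\nu^*(\F)\ge r/s$.

Topological statements about a finite poset refer to its order complex. A space is $(-1)$-connected if it is nonempty,
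and every space is $c$-connected for $c\le-2$. We use three standard facts. For the first two see~\cite[Section~10]{Bj};
the third is Dold's theorem~\cite{Do}, see also~\cite[Section~6.2]{Ma}.
\begin{enumerate}
\item[(T1)] Let $f\colon Q\to Q$ be an order-preserving map of a finite poset. If $f(x)\le x$ for all $x$, or $f(x)\ge x$
for all $x$, then $Q$ is homotopy equivalent to $f(Q)$.
\item[(T2)] If two subcomplexes are $c$-connected and their intersection is $(c-1)$-connected, then their union is
$c$-connected.
\item[(T3)] For $r\ge2$ there is no $\Z_r$-equivariant map from a $c$-connected $\Z_r$-complex to a free $\Z_r$-complex
of dimension at most $c$.
\end{enumerate}

\section{Proof of the main result}
\label{sec:proof}

Fix $r\ge2$. For a finite set $A$ of integers let $\alpha(A)$ be the largest size of an $r$-sparse subset of~$A$.
Order the words of length $n$ over the alphabet $\{0,1,\dots,r\}$ by setting $w\le w'$ if $w_x\in\{0,w'_x\}$ for all
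$x\in[n]$. For such a word put
\[
A_j(w)=\{x\in[n]:w_x=j\}\qquad\text{and}\qquad \df(w)=n-\sum_{j=1}^r\alpha(A_j(w)).
\]
Clearly $w\le w'$ implies $\df(w')\le\df(w)$. The sets $A_j(w)$ need not be sparse themselves; we only count the sparse
subsets they contain. Azarpendar and Jafari~\cite{AJ} count transversals of a partition in the same way, and
Meunier~\cite{Me} counts alternating subsequences.

\begin{lemma}\label{lem:conn}
For all $n,\ell\ge0$ the poset $P$ of words $w$ of length $n$ with $\df(w)\le\ell$ is $(\ell-1)$-connected.
\end{lemma}

\begin{proof}
Read a word from left to right. \emph{Accept} position $x$ if its letter is nonzero and does not occur at an accepted
position among $x-r+1,\dots,x-1$. The accepted positions with letter $j$ form an $r$-sparse subset of $A_j(w)$. By
induction on $i$, the $i$-th of them is at most the $i$-th element of any $r$-sparse subset of $A_j(w)$. So there are
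$\alpha(A_j(w))$ of them, and $\df(w)$ is the number of positions that are not accepted.

For a word $u$ of length $i\le n$ let $P(u)$ be the poset of words $v$ of length $n-i$ with $\df(uv)\le\ell$. We show by
downward induction on $i$ that
\[
P(u)\text{ is }(d-1)\text{-connected, where }d=\ell-\df(u).
\]
The lemma is the case $i=0$. For $d<0$ there is nothing to prove, so let $d\ge0$. If $i=n$, then $P(u)$ is a point.

Let $i<n$. Call a letter $j\in[r]$ \emph{available} if the last position of $uj$ is accepted. Each of the last $r-1$
positions of $u$ rules out at most one letter, so some letter is available. If $j$ is not available, then $ujv$ and $u0v$
have the same accepted positions for every $v$. Replacing a first letter that is not available by $0$ is therefore an
order-preserving map of $P(u)$ to itself, and it does not increase any word. By (T1), $P(u)$ is homotopy equivalent to
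the image of this map, which is
\[
Y=\bigcup_{j\text{ available}}X_j,\qquad X_j=\{v\in P(u):v_1\in\{0,j\}\}.
\]

Let $j$ be available. Replacing the first letter by $j$ is an order-preserving map of $X_j$ to itself that does not
decrease any word, and its image is isomorphic to $P(uj)$. Since $\df(uj)=\df(u)$, (T1) and the induction hypothesis show
that $X_j$ is $(d-1)$-connected. Every chain of $Y$ lies in some $X_j$, and any two of the $X_j$ intersect in
$\{v\in P(u):v_1=0\}\cong P(u0)$. This poset is $(d-2)$-connected, because $\df(u0)=\df(u)+1$. Adding the $X_j$ one at a
time and using (T2), we find that $Y$ is $(d-1)$-connected.
\end{proof}

The equivariant map in the next proof is the usual one for Kneser hypergraphs; compare~\cite{AFL,Kr,Ma}. The reduction
to primes follows~\cite{AFL} and~\cite[Lemma~3.3]{ADL}.

\begin{theorem}\label{thm:split}
Let $r\ge2$ and $n,m\ge0$. Let $\F_1,\dots,\F_m$ be families of nonempty subsets of $[n]$, none of which has $r$ pairwise
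disjoint members. Then there are pairwise disjoint $r$-sparse sets $S_1,\dots,S_r\subset[n]$ with
\[
|S_1|+\dots+|S_r|\ge n-m(r-1)
\]
such that no $S_j$ contains a member of any $\F_c$.
\end{theorem}

\begin{proof}
First let $r$ be prime, and let $P$ be the poset of Lemma~\ref{lem:conn} for $\ell=m(r-1)$. For $w\in P$ and $c\in[m]$ put
\[
U_c(w)=\{j\in[r]:A_j(w)\text{ contains a member of }\F_c\}.
\]
The sets $A_j(w)$ are pairwise disjoint, so $U_c(w)\ne[r]$. If there is a $w\in P$ for which all $U_c(w)$ are empty, we
take for $S_j$ a largest $r$-sparse subset of $A_j(w)$ and are done.

Otherwise $m\ge1$, and $w\mapsto(U_1(w),\dots,U_m(w))$ is an order-preserving map from $P$ to the poset of nonempty faces
of the join of $m$ copies of the boundary of the simplex on $[r]$. This join has dimension $\ell-1$. The map is equivariant
for the action of $\Z_r$ that permutes $[r]$ cyclically, and the action on the join is free since $r$ is prime. As $P$ is
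$(\ell-1)$-connected, this contradicts~(T3).

Now suppose that the theorem holds for $r_1$ and for $r_2$, and let $r=r_1r_2$. Let $\mathcal G_c$ consist of the subsets of
$[n]$ that contain $r_2$ pairwise disjoint members of $\F_c$. Then $\mathcal G_c$ has no $r_1$ pairwise disjoint members.
So there are pairwise disjoint $r_1$-sparse sets $T_1,\dots,T_{r_1}$ that miss at most $m(r_1-1)$ points of $[n]$ and
belong to no $\mathcal G_c$. Identify $T_i$ with $\{1,\dots,|T_i|\}$ in increasing order, and apply the theorem for $r_2$ to
the members of $\F_1,\dots,\F_m$ that lie in $T_i$. We obtain $r_2$ pairwise disjoint subsets of $T_i$ that miss at most
$m(r_2-1)$ of its points and contain no member of any $\F_c$. They are $r_2$-sparse in $T_i$, hence $r$-sparse in $[n]$.
In total at most $m(r_1-1)+r_1m(r_2-1)=m(r-1)$ points are missed.
\end{proof}

We pass to overlapping sets by the projection used in~\cite[Lemma~3.1]{ACCFS}.

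\begin{corollary}\label{cor:proj}
Let $a>b\ge1$ and $n,k\ge1$. If the $\frac ab$-sparse $k$-subsets of $[n]$ are colored with $m<L(a,b)$ colors, then some
color class contains a hyperedge of $\KG^a_b(n,k)$.
\end{corollary}

\begin{proof}
Define $\pi\colon[bn]\to[n]$ by $\pi(y)=\lceil y/b\rceil$. If $\{y_1<\dots<y_k\}$ is $a$-sparse, then
$\pi(y_j)-\pi(y_i)\ge\lfloor(j-i)a/b\rfloor\ge1$ for $i<j$, so its image is an $\frac ab$-sparse $k$-set. Let $\F_c$ be the
family of $a$-sparse $k$-subsets of $[bn]$ whose image has color $c$.

Suppose that no $\F_c$ has $a$ pairwise disjoint members. Theorem~\ref{thm:split} gives $a$-sparse sets $S_1,\dots,S_a$ of
total size at least $bn-m(a-1)>a(k-1)$ that contain no member of any $\F_c$. But one of them has a $k$-subset, which is
$a$-sparse and so lies in some $\F_c$. Hence some $\F_c$ does have $a$ pairwise disjoint members. The fibers of $\pi$ have
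size $b$, so the images of these members cover every point at most $b$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(a,b)$ be admissible and $r=qa+t$ with $0\le t<a$. Then $s\ge qb+\min\{t,b\}\ge rb/a$, so every $\frac ab$-sparse set
is $\frac rs$-sparse. Given a coloring with fewer than $\lceil L(a,b)\rceil$ colors, Corollary~\ref{cor:proj} yields $a$
sets of one color that cover every point at most $b$ times. Take each of them $q$ times, and take $t$ of them once more.
These $r$ sets cover every point at most $qb+\min\{t,b\}\le s$ times, so the coloring is not $(r,s)$-proper.
\end{proof}

\section{A conjecture of Lange and Ziegler}
\label{sec:LZ}

Ziegler~\cite{Zi} showed by a greedy coloring that $\chi(\KG^r_s(n,k))$ is at most
\[
U=1+\lc\frac{sn-rk+1}{s\lfloor(r-1)/s\rfloor}\rc .
\]

\begin{conjecture}[Lange and Ziegler~\cite{LZ}]\label{conj:LZ}
If $r>s\ge2$, $k\ge2$, and $sn\ge rk$, then $\chi(\KG^r_s(n,k))=U$.
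\end{conjecture}

Here is a small counterexample. Color a $3$-subset of $[6]$ according to whether it has two points in $\{1,2,3\}$ or two
points in $\{4,5,6\}$. Five sets of one color meet the corresponding triple at least ten times, so they cover one of its
points four times. Thus $\chi(\KG^5_3(6,3))=2$, while $U=3$.

In general we cut $[n]$ into blocks and give each block a threshold. For $s=1$ such colorings are known extremal examples;
see for instance~\cite{LTWY}. For larger $s$ the sizes of the blocks and the thresholds matter, and we choose them by a
Euclidean algorithm.

Fix $\rho>1$. Call $(x,y)\in\Z^2$ \emph{low} if $x\ge1$ and $0\le y<\rho x$. A sum of low vectors is low. Call a pair
$(a,b)$ of positive integers \emph{critical} if $a/b\ge\rho$ and $ax-by=1$ for some low vector $(x,y)$.

\begin{lemma}\label{lem:euclid}
Let $n,k,m\ge1$ and $K=k-1+m$. The following are equivalent:
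\begin{enumerate}
\item $\Phi_\rho(n,k)\le m$;
\item $L(a,b)\le m$ for every critical pair $(a,b)$;
\item $(K,n)$ is a sum of $m$ low vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\ge2$ we have
\begin{equation}\label{eq:L}
L(a,b)\le m\iff aK-bn\ge m.
\end{equation}
If $a/b\ge\rho$ and $(x,y)$ is low, then $ax-by\ge1$. Summing shows that (3) implies (1), and clearly (1) implies (2).

Assume (2). Consider the representations $(K,n)=\lambda(x,y)+\mu(b,a)$ in nonnegative integers in which $(x,y)$ is low,
$a\ge\rho b$, $ax-by=1$, and $\lambda\ge m$. One of them is $K(1,0)+n(0,1)$. Choose one with $\lambda+\mu$ minimal. It
suffices to write $(K,n)$ as a sum of $\lambda$ low vectors, since these can be merged into $m$. This is clear if $\mu=0$,
so let $\mu>0$ and put $z=(x+b,y+a)$.

If $z$ is not low, then $(y+a,x+b)$ is critical, and (2) and~\eqref{eq:L} give $\lambda-\mu=(y+a)K-(x+b)n\ge m$. Then
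$(K,n)=(\lambda-\mu)(x,y)+\mu z$ contradicts minimality. So $z$ is low. If $\mu>\lambda$, then
$(K,n)=\lambda z+(\mu-\lambda)(b,a)$ contradicts minimality. Hence $\mu\le\lambda$, and $(K,n)=\mu z+(\lambda-\mu)(x,y)$ is a
sum of $\lambda$ low vectors.
\end{proof}

If $n\ge\rho k$, then $\Phi_\rho(n,k)\ge\lceil L(n,k)\rceil\ge2$. The lemma with $m=\Phi_\rho(n,k)-1$ therefore shows that
the maximum defining $\Phi_\rho(n,k)$ is attained at a critical pair.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $m=\Phi_\rho(n,k)$. By Lemma~\ref{lem:euclid} there are low vectors $(k_1,n_1),\dots,(k_m,n_m)$ with sum $(k-1+m,n)$.
Partition $[n]$ into blocks $B_i$ of sizes $n_i$, and let $\F_i$ be the family of $k$-sets with at least $k_i$ points in
$B_i$. Since $\sum_i(k_i-1)=k-1$, these families cover $\binom{[n]}{k}$. A fractional matching $w$ of $\F_i$ satisfies
$k_i\sum_Aw_A\le\sum_Aw_A|A\cap B_i|\le n_i$, so $\nu^*(\F_i)\le n_i/k_i<\rho$.

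Conversely, choose $a/b\ge\rho$ with $\lceil L(a,b)\rceil=m$. Every $\frac ab$-sparse set is $\rho$-sparse. If fewer than $m$
families cover the $\rho$-sparse $k$-sets, then by Corollary~\ref{cor:proj} one of them contains a hyperedge of
$\KG^a_b(n,k)$, and its fractional matching number is at least $a/b\ge\rho$.
\end{proof}

For the rest of this section let $\rho=r/s=r_0/s_0$ and $m_0$ be as in Theorem~\ref{thm:int}. Let $x_0\in[s_0]$ and $y_0$ be
the integers with $r_0x_0-s_0y_0=1$. The vector $(x_0,y_0)$ is low, and the pair $(r_0,s_0)$ is admissible.

\begin{lemma}\label{lem:large}
If $sn\ge rk$ and $k>(m_0-1)(x_0-1)$, then $\Phi_\rho(n,k)=m_0$.
\end{lemma}

\begin{proof}
By definition $\Phi_\rho(n,k)\ge m_0$. Put $K=k-1+m_0$ and $(x,y)=(K,n)-(m_0-1)(x_0,y_0)$. By Lemma~\ref{lem:euclid} it
suffices to show that $(x,y)$ is low. We have $x=k-(m_0-1)(x_0-1)\ge1$ and $r_0x-s_0y=r_0K-s_0n-(m_0-1)$. Since
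$m_0-1<L(r_0,s_0)\le m_0$, \eqref{eq:L} gives $1\le r_0x-s_0y<r_0$. Hence $0\le\rho(x-1)<y<\rho x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Write $\Phi=\Phi_\rho(n,k)$. Theorem~\ref{thm:frac} gives $\chi\le\Phi$. By Theorem~\ref{thm:main}, equality holds if the
maximum defining $\Phi$ is attained at an admissible pair. Since $x_0\le s_0$, Lemma~\ref{lem:large} settles (iii). It also
settles the case $r_0\equiv1\pmod{s_0}$ of (i), where $x_0=1$.

Now let $(a,b)$ be a critical pair with $\lceil L(a,b)\rceil=\Phi$, and let $(x,y)$ be low with $ax-by=1$. Write $r=qa+t$
with $0\le t<a$. The identity
\[
(s_0,r_0)=(as_0-br_0)(x,y)+(r_0x-s_0y)(b,a)
\]
has first coefficient at least $0$ and second coefficient at least $1$, so $b\le s_0$ and $a\le r_0$.

If $b=1$, then $qb+\min\{t,b\}=\lceil r/a\rceil\le s$. If $b=a-1$, then $qb+\min\{t,b\}=\lceil rb/a\rceil\le s$. In these cases
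$(a,b)$ is admissible and $\chi=\Phi$. In all other cases $a\ge5$, because $a$ and $b$ are coprime, and
\[
L(a,b)=\frac{a}{a-1}\Big(\frac{b}{a}n-(k-1)\Big)\le\frac54\Big(\frac srn-(k-1)\Big)\le\frac54L(r,s)\le\frac54\chi .
\]
So $\Phi\le\lceil\frac54\chi\rceil$ always holds.

To finish (i), let $s_0\ge2$ and $\rho=h-1/s_0$ with $h$ an integer. If $a>hb$, then $1=x(a-hb)+b(hx-y)\ge2$, which is
absurd. If $a=hb$, then $b=1$. If $a<hb$, then $1/b\le h-a/b\le1/s_0$, and $b\le s_0$ forces $(a,b)=(r_0,s_0)$. So $(a,b)$ is
admissible.

For (ii) we may assume $(a,b)\ne(r_0,s_0)$. Then $as-br\ge\gcd(r,s)\ge a^2/4\ge b(a-b)$, and
\[
qb+\min\{t,b\}=\frac{br}{a}+\min\{t,b\}-\frac{tb}{a}\le\frac{br}{a}+\frac{b(a-b)}{a}\le s .
\]
Again $(a,b)$ is admissible.
\end{proof}

For example, the proof gives $\chi(\KG^5_3(n,k))=\max\{n-2k+2,\lceil\frac{3n-5k+5}{4}\rceil\}$ whenever $3n\ge5k$.

\begin{corollary}\label{cor:LZ}
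Conjecture~\ref{conj:LZ} holds for a given pair $(r,s)$ if and only if $s_0$ divides $r_0-1$. For all other pairs the
difference $U-\chi(\KG^r_s(n,k))$ is unbounded.
\end{corollary}

\begin{proof}
Let $p=\lfloor(r-1)/s\rfloor$, the largest integer below $\rho$. For an integer $m$ we have $U\le m$ if and only if
$n-(m-1)p<\rho k$. So $U$ does not change when $(r,s)$ is replaced by $(r_0,s_0)$, and
\[
U=1+\big\lceil\theta\,(L(r_0,s_0)-1)\big\rceil,\qquad\text{where }\ \theta=\frac{r_0-1}{ps_0}.
\]
If $s_0$ divides $r_0-1$, then $\theta=1$ and $U=m_0$, which is a lower bound by Theorem~\ref{thm:main}. Otherwise
$\theta>1$ and $x_0\ge2$. For $m\ge2$ take $n=my_0$ and $k=m(x_0-1)+1$. Then $L(r_0,s_0)=m$ and $sn\ge rk$. By
Lemma~\ref{lem:large} and Theorems~\ref{thm:main} and~\ref{thm:frac} the chromatic number is $m$, while
$U=1+\lceil\theta(m-1)\rceil$.
\end{proof}

\section{A conjecture of Ziegler}
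\label{sec:Z}

The following is Conjecture~3.3 in~\cite{ACCFS}.

\begin{conjecture}[Ziegler~\cite{Zi}; Alon, Drewnowski, and \L uczak~\cite{ADL}]\label{conj:Z}
If $r\ge2$, $k\ge1$, and $n\ge rk$, then $\chi(\KG^r(n,k)_{r\text{-stab}})=\lceil\frac{n-r(k-1)}{r-1}\rceil$.
\end{conjecture}

It holds for $r=2$ by Schrijver's theorem~\cite{Sch}, and for powers of two by~\cite{ADL}. An extension to arbitrary set
systems, proposed by Frick~\cite{Fr}, was refuted by Daneshpajouh~\cite{Da1}, but Conjecture~\ref{conj:Z} itself was left
open. Our counterexample comes from necklace splitting. Three thieves can share an open necklace with three kinds of beads
using six cuts~\cite{Al}, but six cuts need not suffice for a closed necklace. The obstruction is the next lemma.

\begin{lemma}\label{lem:walk}
Let $(c_t)_{t\in\Z}$ be a $6$-periodic sequence in $\Z_3$ with $c_{t+1}\ne c_t$ for all $t$. Then
$\{c_t,c_{t+1}\}=\{c_{t+3},c_{t+4}\}$ for some $t$.
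\end{lemma}

\begin{proof}
Choose integers $y_t\equiv c_t\pmod3$ with $y_{t+1}-y_t=\pm1$. The difference $y_6-y_0$ is even and divisible by $3$, so it
is $0$ or $\pm6$. If it is $\pm6$, then all steps are equal and $c_{t+3}=c_t$ for every $t$.

Otherwise $(y_t)$ is $6$-periodic. The numbers $d_t=y_{t+3}-y_t$ are odd, and they satisfy $d_{t+3}=-d_t$ and
$|d_{t+1}-d_t|\le2$. So there is a $t$ with $d_t=1$ and $d_{t+1}=-1$. From
$2=d_t-d_{t+1}=(y_{t+1}-y_t)-(y_{t+4}-y_{t+3})$ we get $y_{t+1}=y_t+1$. Thus $y_{t+3}=y_{t+1}$ and $y_{t+4}=y_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
The upper bound $\lceil L(r,1)\rceil$ holds even for all of $\binom{[n]}{k}$. Every $r$-sparse subset of $[n-r+1]$ is
$r$-stable in $\Z_n$, and replacing $n$ by $n-r+1$ lowers $L(r,1)$ by exactly one. So Corollary~\ref{cor:proj} gives the
lower bound $\lceil L(r,1)\rceil-1$.

Now let $r=3$, $k\ge22$, and $n=3k+6\ge72$, so that $L(3,1)=9/2$. It remains to find a $(3,1)$-proper coloring with four
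colors. In $\Z_n$ put
\[
Q_t=\{12t,\,12t+3,\,12t+6,\,12t+9\}\quad(0\le t\le5),\qquad B_i=Q_i\cup Q_{i+3}\quad(0\le i\le2).
\]
The blocks $B_0,B_1,B_2$ are disjoint and have eight points each. Give a $3$-stable $k$-set the least color
$i\in\{0,1,2\}$ for which it has at least three points in $B_i$, and give it color $3$ if there is no such $i$. No three
sets of color $i\le2$ are pairwise disjoint.

Suppose that three pairwise disjoint sets have color $3$, and index them by $\Z_3$. Call the index of the set containing a
point its \emph{owner}, and call a point without an owner a \emph{hole}. There are $n-3k=6$ holes. Each set has at most two
points in each block, so each block has at least two holes. Hence every block has exactly two holes, every set has exactly
two points in every block, and there are no holes outside the blocks. In particular all holes are multiples of $3$, a
notion that makes sense in $\Z_n$ because $3$ divides $n$.

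Let $x$ be a multiple of $3$ such that neither $x$ nor $x+3$ is a hole. By stability $x,x+1,x+2$ have three different
owners, and so do $x+1,x+2,x+3$. Therefore $x$ and $x+3$ have the same owner.

No set has three points in a block, so no three successive points of $Q_t$ are all owned. As there are only six holes,
each $Q_t$ contains exactly one hole, and it is one of the two middle points. Let $c_t$ be the owner of the first point of
$Q_t$, with indices modulo $6$. Along the multiples of $3$ the owner does not change between one hole and the next. So the
points of $Q_t$ before its hole are owned by $c_t$, and those after it by $c_{t+1}$. Moreover $c_t\ne c_{t+1}$, since
otherwise one set would have three points in $Q_t$.

By Lemma~\ref{lem:walk} there is a $t$ with $\{c_t,c_{t+1}\}=\{c_{t+3},c_{t+4}\}$. Then only two of the three sets meet the
block $Q_t\cup Q_{t+3}$, although each has two points in it. This contradiction shows that the coloring is proper.
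\end{proof}

\section{Final remarks}

\begin{remark}
If $[n]$ is partitioned into intervals of length at most $r$, then an $r$-sparse set meets each of them at most once. So
the case $s=1$ of Theorem~\ref{thm:main} implies Conjecture~3.5 of~\cite{ACCFS}, which is the main theorem of~\cite{AJ}.
Conversely, the lower bounds in Theorems~\ref{thm:frac} and~\ref{thm:int} for the full family $\binom{[n]}{k}$ can be
derived from~\cite{AJ} by repeating sets. What is new in those two theorems is the matching colorings and the restriction
to sparse sets. Theorem~\ref{thm:split} is close in spirit to a conjecture of Alishahi and Meunier~\cite{AM} on fair
splittings of colored paths. Their conjecture also asks for sets of nearly equal size, and we do not claim it here.
\end{remark}

\begin{remark}\label{rem:open}
We expect that $\chi(\KG^r_s(n,k))=\Phi_{r/s}(n,k)$ whenever $sn\ge rk$. Our proof gives this only when the maximum is
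attained at an admissible pair. For $(r,s)=(12,5)$, for instance, the pair $(5,2)$ is critical but not admissible. Likewise
we do not know which of the two values in Theorem~\ref{thm:cycle} occurs in general. In particular, it remains open whether
Conjecture~\ref{conj:Z} fails for every $r$ that is not a power of two.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} M.~Alishahi and F.~Meunier, \emph{Fair splitting of colored paths}, Electron. J. Combin. \textbf{24} (2017), P3.41.

\bibitem{Al} N.~Alon, \emph{Splitting necklaces}, Adv. Math. \textbf{63} (1987), 247--253.

\bibitem{ADL} N.~Alon, L.~Drewnowski, and T.~\L uczak, \emph{Stable Kneser hypergraphs and ideals in $\mathbb N$ with the Nikod\'ym property}, Proc. Amer. Math. Soc. \textbf{137} (2009), 467--471.

\bibitem{AFL} N.~Alon, P.~Frankl, and L.~Lov\'asz, \emph{The chromatic number of Kneser hypergraphs}, Trans. Amer. Math. Soc. \textbf{298} (1986), 359--370.

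\bibitem{ACCFS} J.~Aslam, S.~Chen, E.~Coldren, F.~Frick, and L.~Setiabrata, \emph{On the generalized Erd\H os--Kneser conjecture: proofs and reductions}, J. Combin. Theory Ser. B \textbf{135} (2019), 227--237; arXiv:1712.03456.

\bibitem{AJ} S.~Azarpendar and A.~Jafari, \emph{On some topological and combinatorial lower bounds on the chromatic number of Kneser type hypergraphs}, J. Combin. Theory Ser. B \textbf{146} (2021), 372--381.

\bibitem{Bj} A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{Ch} P.-A.~Chen, \emph{On the chromatic number of almost $s$-stable Kneser graphs}, arXiv:1711.06621.

\bibitem{Da1} H.~R.~Daneshpajouh, \emph{A counterexample to a conjecture on the chromatic number of $r$-stable Kneser hypergraphs}, J. Graph Theory (2023).

\bibitem{Da2} H.~R.~Daneshpajouh, \emph{On the chromatic number of stable Kneser hypergraphs: verifying the conjecture for new families}, arXiv:2509.22026.

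\bibitem{Do} A.~Dold, \emph{Simple proofs of some Borsuk--Ulam results}, Contemp. Math. \textbf{19} (1983), 65--69.

\bibitem{Fr} F.~Frick, \emph{Chromatic numbers of stable Kneser hypergraphs via topological Tverberg-type theorems}, Int. Math. Res. Not. IMRN (2020), no.~13, 4037--4061.

\bibitem{Ja} A.~Jafari, \emph{On the chromatic number of almost stable general Kneser hypergraphs}, arXiv:2009.10676.

\bibitem{Kr} I.~K\v r\'i\v z, \emph{Equivariant cohomology and lower bounds for chromatic numbers}, Trans. Amer. Math. Soc. \textbf{333} (1992), 567--577; correction, \textbf{352} (2000), 1951--1952.

\bibitem{LZ} C.~E.~M.~C.~Lange and G.~M.~Ziegler, \emph{On generalized Kneser hypergraph colorings}, J. Combin. Theory Ser. A \textbf{114} (2007), 159--166.

\bibitem{LTWY} H.~Liu, M.~Turevskii, L.~Wang, and Z.~Yan, \emph{Structural reductions for monochromatic matchings and Ramsey tilings}, arXiv:2606.24863.

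\bibitem{Lo} L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A \textbf{25} (1978), 319--324.

\bibitem{Ma} J.~Matou\v sek, \emph{Using the Borsuk--Ulam theorem}, Springer, 2003.

\bibitem{Me} F.~Meunier, \emph{The chromatic number of almost stable Kneser hypergraphs}, J. Combin. Theory Ser. A \textbf{118} (2011), 1820--1828.

\bibitem{Sa} K.~S.~Sarkaria, \emph{A generalized Kneser conjecture}, J. Combin. Theory Ser. B \textbf{49} (1990), 236--240.

\bibitem{Sch} A.~Schrijver, \emph{Vertex-critical subgraphs of Kneser graphs}, Nieuw Arch. Wisk. \textbf{26} (1978), 454--461.

\bibitem{Zi} G.~M.~Ziegler, \emph{Generalized Kneser coloring theorems with combinatorial proofs}, Invent. Math. \textbf{147} (2002), 671--691; erratum, \textbf{163} (2006), 227--228.

\end{thebibliography}

\end{document}
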